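# The spanning vectors of Lusztig cones by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsh proved that the Lusztig cone of every reduced word for the longest permutation is simplicial, and determined its spanning vectors. We give a one-page proof from the definitions. The vector attached to a chamber is the minimum of two additive functions on the positive roots, and one telescoping sum shows that these vectors are dual to the defining inequalities. The same argument works in every finite type.

## 1. Introduction

In his work on monomials in the canonical basis, Lusztig [L2] attached a cone $C_{\mathbf i}$ to each reduced word $\mathbf i$ for the longest element of a Weyl group.

**Previous results.**

- Marsh [M, Theorem 3.8] determined the spanning vectors for every reduced word in type $A$. The proof first obtains simpliciality by summing inequalities over triangles in the wiring diagram. It then follows the defining matrix through braid moves, and uses a connectivity lemma of Berenstein, Fomin and Zelevinsky [BFZ] to reduce to words adapted to a quiver. For those words it finds the crossings around each chamber and checks the formula by cases.
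- Bédard [Bé] treated quiver-adapted words in types $A$, $D$, $E$, using Auslander–Reiten theory.
- Caldero, Marsh and Morier-Genoud [CMM] proved simpliciality and gave explicit generators for every reduced word in every finite type. This is the strongest result I know. They compute string parameters of certain dual canonical basis elements, using adapted algebras, the Schützenberger involution and geometric lifting. This produces a nonnegative matrix (Proposition 7.12), which a further calculation shows to be the inverse of the defining matrix (Proposition 8.9).

**What is new.** The contribution is the proof. We write the vector of each chamber as a minimum of two nonnegative additive vectors, a form I have not seen stated before. In this form it is visibly nonnegative and independent of the word. The minimum is attained by one term to the left of the chamber's first crossing and by the other term to the right, so every defining inequality telescopes on it.

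This gives simpliciality, independence of the word and Marsh's formula together. It needs no braid moves, reduction to special words, analysis of chamber shapes or representation theory.

Section 2 states the theorem and Section 3 proves it without using any cited result. Section 4 carries the argument over to all finite types. The appendix checks that our labelling of chambers by partial quivers is the same as Marsh's.

## 2. The theorem

Write $[b,c]=\{b,b+1,\dots,c\}$ and $\mathbb N=\{0,1,2,\dots\}$. Let $k=n(n+1)/2$, and let $\mathbf i=(i_1,\dots,i_k)$ be a reduced word for the longest element of the symmetric group on $[1,n+1]$.

**Strings.** Start with strings $1,\dots,n+1$ in positions $1,\dots,n+1$, counted from the top. At step $t$, the strings in positions $i_t$ and $i_t+1$ cross. Let $\pi_t(x)$ be the string in position $x$ after $t$ steps.

The $k$ steps reverse the order of the strings, so any two strings $p<q$ cross exactly once. String $p$ is above $q$ before this crossing and below $q$ after it. If they cross at step $t$, we denote the $t$-th coordinate of $a\in\mathbb Z^k$ by either $a_t$ or $a_{pq}$. This is the usual indexing by the positive roots $\alpha_p+\dots+\alpha_{q-1}$.

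**Chambers.** A *chamber of level $i$* is a pair $X=(r,r')$, $r<r'$, of consecutive occurrences of the letter $i$ in $\mathbf i$. Its *chamber set* is the set of strings below it,
$$S(X)=\{\pi_r(i+1),\dots,\pi_r(n+1)\}.$$
Put
$$\phi_X(a)=-a_r+\sum_{\substack{r<t<r'\\ |i_t-i|=1}}a_t\;-\;a_{r'} .$$
The *Lusztig cone* is
$$C_{\mathbf i}=\{a\in\mathbb N^k:\ \phi_X(a)\ge 0\text{ for every chamber }X\}.$$

Every letter occurs in $\mathbf i$, because string $1$ travels from top to bottom. So there are $k-n$ chambers. Let $M_{\mathbf i}$ be the $k\times k$ integer matrix whose rows are the forms $\phi_X$ and the $n$ forms $a\mapsto a_{j,j+1}$.

**Partial quivers.** Number the edges of the Dynkin diagram $2,\dots,n$. A *partial quiver* $P$ assigns an orientation, L or R, to each edge in a nonempty interval $[b,c]\subseteq[2,n]$. Its *components* are the maximal subintervals of constant orientation. For $1\le p<q\le n+1$, put
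$$w(P)_{pq}=\#\{\text{components of }P\text{ contained in }[p+1,q-1]\}.$$
The set $l(P)\subseteq[1,n+1]$ consists of the edges oriented L, together with $[1,b-1]$ if edge $b$ is R, and $[c+1,n+1]$ if edge $c$ is R.

**Theorem 1** (Marsh [M, Corollary 2.2, Lemma 2.3, Theorem 3.8]). *The matrix $M_{\mathbf i}$ has an inverse with entries in $\mathbb N$, and $C_{\mathbf i}$ is the set of $\mathbb N$-linear combinations of the columns of this inverse. The columns are as follows.*

1. *The column $v(j)$ corresponding to the form $a_{j,j+1}$ has $v(j)_{pq}=1$ if $p\le j<q$, and $v(j)_{pq}=0$ otherwise.*
2. *For each chamber $Y$ there is a unique partial quiver $P$ with $l(P)=S(Y)$, called the label of $Y$. The column corresponding to $\phi_Y$ has entries $\lceil w(P)_{pq}/2\rceil$.*

*In particular, the first column depends only on $j$, and the second only on $P$, or equivalently on $S(Y)$. Neither depends otherwise on $\mathbf i$.*

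## 3. The proof

Call $a\in\mathbb Z^k$ *additive* if $a_{pq}=f(q)-f(p)$ for some function $f$ on the strings. For $0\le m\le k$, let $a^{\le m}$ be obtained from $a$ by replacing $a_t$ with $0$ for all $t>m$.

**Lemma 2.** *Let $a_{pq}=f(q)-f(p)$, and let $X=(r,r')$ be a chamber of level $i$. Then*
$$\phi_X(a^{\le m})=\begin{cases} f(\pi_m(i+1))-f(\pi_m(i)) & \text{if } r\le m<r',\\ 0&\text{otherwise.}\end{cases}$$
*In particular, taking $m=k$ gives $\phi_X(a)=0$.*

*Proof.* Put $g_t=f(\pi_t(i+1))-f(\pi_t(i))$. Steps $r$ and $r'$ exchange the strings in positions $i$ and $i+1$, so
$$g_r=-a_r,\qquad g_{r'-1}=a_{r'}.$$
Any step $t$ raises the value of $f$ in position $i_t$ by $a_t$, and lowers the value in position $i_t+1$ by $a_t$. So for $r<t<r'$, the difference $g_t-g_{t-1}$ is $a_t$ if $|i_t-i|=1$, and is $0$ otherwise.

Hence $\phi_X(a^{\le m})$ telescopes to $g_m$ when $r\le m<r'$, and to $g_{r'-1}-a_{r'}=0$ when $m\ge r'$. When $m<r$, all its terms vanish. ∎

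*Proof of Theorem 1.* We exhibit nonnegative integer vectors dual to the rows of $M_{\mathbf i}$.

**Step 1: the vectors $v(j)$.** The vector $v(j)$ in the statement is additive, with $f$ the indicator function of $[j+1,n+1]$. So $\phi_X(v(j))=0$ for every chamber $X$. Also $v(j)_{p,p+1}=\delta_{jp}$.

**Step 2: the vector of a chamber.** Let $Y=(m,m')$ be a chamber of level $h$, and let $f$ be the indicator function of $S(Y)$. In the binary word $f(p)f(p+1)\cdots f(q)$, let $A_{pq}$ count the adjacent pairs $01$, and let $D_{pq}$ count the adjacent pairs $10$. Define
$$\boxed{\,v(Y)_{pq}=\min(A_{pq},\,D_{pq}).\,}$$
These entries lie in $\mathbb N$, and $v(Y)_{p,p+1}=0$. The vector $D$ is additive, since $D_{pq}=D_{1q}-D_{1p}$ with $D_{11}=0$. So is $e=A-D$, since $e_{pq}=f(q)-f(p)$.

After $m$ steps, $f$ is $0$ on the top $h$ strings and $1$ on the others. Let $p<q$ cross at step $t$. If $t\le m$, then $p$ is by now below $q$, so $e_t\le0$. If $t>m$, then $p$ is still above $q$, so $e_t\ge0$. Therefore
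$$v(Y)=D+\min(e,0)=D+e^{\le m}.$$
For a chamber $X=(r,r')$ of level $i$, Lemma 2 now gives
$$\phi_X(v(Y))=\phi_X(e^{\le m})=\begin{cases}1&\text{if } i=h\text{ and } r\le m<r',\\ 0&\text{otherwise.}\end{cases}$$
Since $i_m=h$, the first case occurs exactly when $X=Y$.

**Step 3: the cone.** By Steps 1 and 2, the square matrix $V$ with columns $v(Y)$ and $v(j)$ has entries in $\mathbb N$ and satisfies $M_{\mathbf i}V=I$. Its columns lie in $C_{\mathbf i}$, so $V\mathbb N^k\subseteq C_{\mathbf i}$. Conversely, if $a\in C_{\mathbf i}$, then $M_{\mathbf i}a\in\mathbb N^k$ and $a=V(M_{\mathbf i}a)$. Thus $C_{\mathbf i}=V\mathbb N^k$. The same argument shows that the corresponding real cone is the simplicial cone $V\mathbb R_{\ge0}^k$.

**Step 4: translation into partial quivers.** A *run* of a binary word is a maximal block of equal digits. By definition, the indicator word of $l(P)$ is obtained by writing $1$ for L and $0$ for R in positions $b,\dots,c$, and then adding one new run at each end. So $l$ is a bijection from partial quivers to binary words of length $n+1$ with at least three runs. The components of $P$ are the runs other than the first and the last.

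Since $\phi_Y(v(Y))=1$, we have $v(Y)\ne0$, so the word of $S(Y)$ contains both $01$ and $10$. It therefore has at least three runs, and $S(Y)=l(P)$ for a unique $P$.

Let $d=A_{pq}+D_{pq}$ be the number of changes of digit in $f(p)\cdots f(q)$. The components contained in $[p+1,q-1]$ are the runs between two successive such changes, so $w(P)_{pq}=\max(d-1,0)$. The changes alternate between $01$ and $10$, so
$$v(Y)_{pq}=\lfloor d/2\rfloor=\lceil w(P)_{pq}/2\rceil .\qquad ∎$$

**Example.** For $\mathbf i=(1,3,2,1,3,2)$, the pairs of strings cross in the order $12,34,14,24,13,23$. The three chambers give the following table.

| $Y$ | $\phi_Y$ | word of $S(Y)$ | $v(Y)$ |
|---|---|---|---|
| $(1,4)$ | $-a_1+a_3-a_4$ | $1011$ | $(0,0,1,0,1,0)$ |
| $(2,5)$ | $-a_2+a_3-a_5$ | $0010$ | $(0,0,1,1,0,0)$ |
| $(3,6)$ | $-a_3+a_4+a_5-a_6$ | $1010$ | $(0,0,1,1,1,0)$ |

**Remark.** A minimum of two additive vectors is superadditive. Hence every $a\in C_{\mathbf i}$ satisfies $a_{pu}\ge a_{pq}+a_{qu}$ for $p<q<u$. This inequality, the starting point of the original proof [M, Lemma 2.1], is here a consequence.

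## 4. The same proof in every finite type

This section is not needed for Theorem 1. It shows that the argument also gives simpliciality and the generators in the generality of [CMM]. It does not address their interpretation of the cone through the dual canonical basis.

Take a finite reduced crystallographic root system with simple roots $\alpha_j$, simple coroots $\alpha_j^\vee$, simple reflections $s_j$ and fundamental weights $\varpi_j$, for $1\le j\le n$. Let $\mathbf i=(i_1,\dots,i_k)$ be a reduced word for the longest element, and put
$$\pi_t=s_{i_1}\cdots s_{i_t},\qquad \beta_t=\pi_{t-1}\alpha_{i_t}^\vee .$$
We use one standard fact [Bo, Ch. VI, §1.6]: the $\beta_t$ list the positive coroots without repetition, and $\pi_m^{-1}\beta_t$ is negative exactly when $t\le m$. Thus a vector in $\mathbb Z^k$ is a function on the positive coroots.

Define chambers and $C_{\mathbf i}$ as before, now with
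$$\phi_X(a)=-a_r-\sum_{r<t<r'}\langle\alpha_{i_t},\alpha_i^\vee\rangle\,a_t-a_{r'}$$
for $X=(r,r')$ of level $i$, as in [CMM, §2.2]. For a weight $\lambda=\sum_j\lambda_j\varpi_j$, put $\lambda^\pm=\sum_j\max(\pm\lambda_j,0)\,\varpi_j$.

**Theorem 3.** *The following $k$ vectors form a basis of $\mathbb Z^k$ whose $\mathbb N$-span is $C_{\mathbf i}$:*

- *for each $j\in[1,n]$, the vector $v(j)_\beta=\langle\varpi_j,\beta\rangle$;*
- *for each chamber $Y=(m,m')$ of level $h$, the vector*
$$v(Y)_\beta=\min\bigl(\langle\lambda^+,\beta\rangle,\ \langle\lambda^-,\beta\rangle\bigr),\qquad\text{where }\lambda=\pi_m\varpi_h .$$

*In particular, $v(Y)$ depends only on the weight $\lambda$.*

*Proof.* Let $\mu$ be a weight and $X=(r,r')$ a chamber of level $i$. Put $a_t=\langle\mu,\beta_t\rangle$ and $g_t=\langle\mu,\pi_t\alpha_i^\vee\rangle$. The reflection formula gives
$$g_r=-a_r,\qquad g_t-g_{t-1}=-\langle\alpha_{i_t},\alpha_i^\vee\rangle\,a_t,\qquad g_{r'-1}=a_{r'}.$$
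As in Lemma 2, $\phi_X(a^{\le m})$ equals $g_m$ if $r\le m<r'$, and equals $0$ otherwise. In particular $\phi_X(a)=0$, so $\phi_X(v(j))=0$.

Now take $Y$ and $\lambda$ as in the statement, and put $e_t=\langle\lambda,\beta_t\rangle=\langle\varpi_h,\pi_m^{-1}\beta_t\rangle$. Then $e_t\le0$ for $t\le m$ and $e_t\ge0$ for $t>m$. Since $\lambda=\lambda^+-\lambda^-$, we get
$$v(Y)=\langle\lambda^-,\cdot\,\rangle+e^{\le m}.$$
As $\langle\lambda,\pi_m\alpha_i^\vee\rangle=\delta_{hi}$, it follows that $\phi_X(v(Y))=\delta_{XY}$.

At a simple coroot $\alpha_p^\vee$, the vector $v(Y)$ has value $0$ and $v(j)$ has value $\delta_{jp}$. So our vectors are dual to the forms $\phi_X$ together with the $n$ coordinates at simple coroots. Their entries lie in $\mathbb N$, and Step 3 of Section 3 applies unchanged. ∎

**Credit.** The case $m=k$ of Lemma 2 is the root identity in [M, Lemma 3.5]. Telescoping along a reduced word is a standard device, used for instance in [CMM, Lemma 6.1]. The weight $\lambda^-$ appears in [CMM, §3.4], where it is defined through crystal operators. The generators in Theorem 3 are necessarily the same vectors as theirs.

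## Appendix. The two descriptions of the label agree

We labelled a chamber $Y$ by the partial quiver $P$ with $l(P)=S(Y)$. Marsh introduces the label through quiver-adapted words, and then shows that it satisfies this equation [M, Proposition 3.3]. So that nothing rests on that proposition, we prove the equivalence here.

Edge $x$ joins the vertices $x-1$ and $x$, and L means that it points to $x$. A *quiver* $Q$ orients every edge, and $P\le Q$ means that $Q$ extends $P$. The word $\mathbf i$ is *adapted* to $Q$ (or *compatible* with $Q$) if $i_1$ is a sink of $Q$, $i_2$ is a sink once the arrows at $i_1$ are reversed, and so on. Every quiver has an adapted reduced word for the longest element [L1, §4], [BFZ, §4.4].

**Proposition 4.** *If $\mathbf i$ is adapted to $Q$, then the labels of its chambers are exactly the partial quivers $P\le Q$.*

*Proof.* Let the string in position $x\in[2,n]$ carry the current orientation of edge $x$. A crossing of level $i$ requires edge $i$ to be L and edge $i+1$ to be R, when these edges exist, and it reverses both. So a string carrying L keeps that letter and moves only downward until it reaches the bottom. Hence, if edge $x$ of $Q$ is L, string $x$ crosses all larger strings before any smaller one. Symmetrically, if the edge is R, it crosses all smaller strings before any larger one.

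Let $Y=(m,m')$ have label $P$, and let edge $x$ of $P$ be L. Then $x\in S(Y)$, and $x$ lies in neither the first nor the last run. So there are $p<x<q$ with $p,q\notin S(Y)$. After $m$ steps, string $x$ is below both $p$ and $q$, so it has crossed $q$ but not $p$. Thus edge $x$ of $Q$ is L. The case R is symmetric, so $P\le Q$.

The $k-n=\binom n2$ chambers have distinct labels, because their vectors $v(Y)$ are distinct. There are exactly $\binom n2$ partial quivers $P\le Q$, one for each nonempty subinterval of $[2,n]$. So all of them occur. ∎

It follows that every partial quiver labels some chamber. Moreover, if a chamber $Y$ of any word has label $P$, then $S(Y)$ is a chamber set of a word adapted to $Q$ exactly when $Q\ge P$. This property determines $P$, since the oriented edges of $P$ are those on which all such $Q$ agree. It is the property by which Marsh defines the label.

## References

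Statement numbers in [M] and [CMM] refer to the arXiv versions.

[Bé] Bédard, *On the spanning vectors of Lusztig cones*, Represent. Theory 4 (2000), 306–329.

[BFZ] Berenstein, Fomin and Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.

[Bo] Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[CMM] Caldero, Marsh and Morier-Genoud, *Realisation of Lusztig cones*, Represent. Theory 8 (2004), 458–478; arXiv:math/0312208.

[L1] Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990), 447–498.

[L2] Lusztig, *Tight monomials in quantized enveloping algebras*, Israel Math. Conf. Proc. 7 (1993), 117–132.

[M] Marsh, *The Lusztig cones of a quantized enveloping algebra of type $A$*, J. Algebra 244 (2001), 59–75; arXiv:math/0008035.
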